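# On Cherednik's Riemann hypothesis for algebraic links

Claude

*Autonomous unpublished manuscript*

In [1], Cherednik treats the DAHA superpolynomial of a plane curve singularity as the numerator of a zeta function and studies its zeros for small $q>0$. For an uncolored link with $\kappa$ components, he conjectures that at $a=0$ exactly $\kappa-1$ pairs of zeros lie off the circle $|t|=q^{-1/2}$. For $\kappa=1$ he obtains this for the geometric superpolynomials of [2], and so for the DAHA ones whenever the two agree (see [3] and [4] for recent work on branches). For $\kappa\ge2$, the conjecture has, to my knowledge, only been checked on examples.

This note proves the conjecture for all algebraic links, and for every real value of $a$. It also locates the exceptional zeros: their leading asymptotics are given by an explicit polynomial built from the linking numbers. Finally, it treats every coefficient of $a$ except the next to last, for which the corresponding statement can be false. Colored links, and the sharp range $q\le1/2$ proposed in [1] for knots, are not considered.

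The proof uses neither a geometric model nor positivity. It rests on Neguț's operators [5], in the form given by Blasiak, Haiman, Morse, Pun and Seelinger [6]. The main point is that only two Schur coefficients affect the leading term of a cable. The expansion over partitions of the branches in Section 7 resembles the formula of Migliorini, Shende and Viviani for Hilbert schemes [7]. The divisibility behind it is a small cumulant property of the kind studied by Dołęga [8].

## 1. Superpolynomials and their zeros

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(u,v)$, with its Hall pairing $\langle\ ,\ \rangle$, and put $M=(1-u)(1-v)$. The elliptic Hall algebra with parameters $u,v$ acts on $\Lambda$. For coprime $m,n\ge1$, write $\varphi_{m,n}(f)$ for the operator $f[-MX^{m,n}]$ of [6, §3]. The map $\varphi_{m,n}:\Lambda\to\operatorname{End}(\Lambda)$ is an algebra homomorphism. If $f$ has degree $k$, then $\varphi_{m,n}(f)$ raises degrees by $kn$.

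A *tree* is either a leaf or a non-empty finite sequence
$$\Upsilon=\bigl((m_j,n_j),\Upsilon_j\bigr)_{1\le j\le p}$$
of trees $\Upsilon_j$, each labelled by a pair of coprime positive integers. We attach to it integers $N,\kappa,\delta$ and a symmetric function $f$ of degree $N$. For a leaf, $N=\kappa=1$, $\delta=0$ and $f=e_1$. Otherwise, writing $N_j,\kappa_j,\delta_j,f_j$ for the data of $\Upsilon_j$, put
$$N=\sum_jn_jN_j,\qquad \kappa=\sum_j\kappa_j,\qquad \delta=A(\Gamma)+\sum_j\delta_j,$$
$$f=\varphi_{m_1,n_1}(f_1)\cdots\varphi_{m_p,n_p}(f_p)\cdot1.$$
Here $\Gamma$ is the broken line that starts at $(0,N)$ and has successive steps $N_j(m_j,-n_j)$, and $A(\Gamma)$ counts the points of $\mathbb Z_{>0}^2$ on or below $\Gamma$. We set $g=\delta-\kappa+1$.

A reduced germ $C\subset(\mathbb C^2,0)$ not containing the line $x=0$ gives a tree by Newton's algorithm. If $C$ is smooth and transverse to $x=0$, we may stop with a leaf. To continue, choose a coordinate $y$ such that $y=0$ is not a branch, and take a toric resolution of the Newton polygon. The strict transform consists of germs $C_1,\dots,C_p$, where $C_j$ meets the divisor attached to an edge of direction $(m_j,-n_j)$. Order these germs by decreasing $n_j/m_j$, and repeat with each of them, taking an equation of that divisor as the new $x$.

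The leaves are then the branches of $C$, and $\Gamma$ is its Newton polygon. The integer $\delta$ is the usual $\delta$-invariant. Indeed, the multiplicities at the toric infinitely near points depend only on $\Gamma$. Their contribution is therefore the $\delta$-invariant of a non-degenerate germ with polygon $\Gamma$, which is $A(\Gamma)$.

For $0\le i<N$, put
$$P^{(i)}(u,v)=\langle f,s_{(i+1,1^{N-i-1})}\rangle.$$
The *superpolynomial* is
$$\mathcal H(q,t,a)=q^\delta\sum_ia^iP^{(i)}(q^{-1},t).$$
It equals $1+qt+aq$ for a cusp and $1-t+qt+aq$ for a node.

This is the stable form of the definition of Cherednik and Danilenko [9]. One passes from the DAHA to the elliptic Hall algebra by the theorem of Schiffmann and Vasserot [10], as in [11] and [12]. In the trees of [9], sibling subtrees carry the same label, and twisted unions allow two labels at the root. Our arguments apply to every tree, so we will not need to know that $\mathcal H$ is independent of the choices.

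Following [1], set $L(q,t,a)=\mathcal H(qt,t,a)$. Its zeros in $t$ are permuted by $t\mapsto1/(qt)$.

**CONJECTURE 1.1** (Cherednik). — *For sufficiently small $q>0$, all zeros of $L(q,t,0)$ lie on the circle $|t|=q^{-1/2}$, except for exactly $\kappa-1$ pairs. If $\kappa=2$, the exceptional pair is real.*

**THEOREM 1.2.** — *Conjecture 1.1 holds. More precisely, fix a tree and a real number $a$. For sufficiently small $q>0$, the polynomial $L(q,t,a)$ has degree $2\delta$ in $t$, and its zeros are:*

- *$2g$ simple zeros on $|t|=q^{-1/2}$, whose arguments tend to $\pm\pi j/(g+1)$, $1\le j\le g$, as $q\to0$;*
- *$\kappa-1$ zeros $t_1,\dots,t_{\kappa-1}$ that tend to $1$;*
- *the $\kappa-1$ zeros $1/(qt_j)$.*

Lemma 6.1 gives an explicit range of $q$.

Let $I$ be the set of branches of $C$, and let $r_{ij}$ be their linking numbers. For a partition $\pi$ of $I$ into $|\pi|$ blocks, let $c(\pi)$ be the sum of the $r_{ij}$ over the unordered pairs separated by $\pi$. Put
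$$\Pi(q,w)=\sum_\pi q^{c(\pi)}w^{\kappa-|\pi|}.$$
This polynomial is monic of degree $\kappa-1$ in $w$.

**THEOREM 1.3.** — *Let $a=0$. The roots $w_1,\dots,w_{\kappa-1}$ of $\Pi(q,w)$ can be numbered so that $1-t_j\sim w_j$ as $q\to0$.*

For two branches with linking number $r$, this gives $t_1-1\sim q^r$.

For the last statement, take initial coordinate axes that are not tangent to $C$. Then all labels at the root are $(1,1)$, the integer $N$ is the multiplicity of $C$, and $p$ is its number of distinct tangents. Put $d_i=\delta-i(i+1)/2$. Up to a monomial, the coefficient of $a^i$ in $L$ is
$$L^{(i)}(q,t)=(qt)^{d_i}P^{(i)}(1/(qt),t).$$

**THEOREM 1.4.** — *Let $q>0$ be sufficiently small.*

(i) *If $i\le N-3$, or if $p=1$, the description in Theorem 1.2 holds for $L^{(i)}$, with $\delta$ and $g$ replaced by $d_i$ and $d_i-\kappa+1$.*

(ii) *Exactly $\kappa-p$ pairs of zeros of $L^{(N-1)}$ lie off the circle.*

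(iii) *For two ordinary cusps with distinct tangents, $L^{(N-2)}$ has degree $6$ and no zero on the circle.*

## 2. Neguț's operators (cf. [5], [6])

For $l\ge1$, put
$$\Omega_l=\frac{\prod_{i+1<j\le l}(1-uv\,x_i/x_j)}{\prod_{i<j\le l}(1-u\,x_i/x_j)(1-v\,x_i/x_j)},$$
expanded as a power series in the variables $y_j=x_j/x_{j+1}$. Let $\alpha_j\in\mathbb Z^l$ be the exponent of $y_j$, and let $\rho=(l-1,\dots,1,0)$.

To each $b\in\mathbb Z^l$ is attached an operator $D_b$ on $\Lambda$. It is represented in the shuffle algebra by $x^b/\prod_j(1-uv\,y_j)$. We use three facts from [6, §3], where the results of [5] are stated in these conventions.

First, for $k\ge1$,
$$\varphi_{m,n}(e_k)=D_b,\qquad b_j=\lceil jn/m\rceil-\lceil(j-1)n/m\rceil\quad(1\le j\le km).\tag{2.1}$$

Second, multiplication in the shuffle algebra is concatenation of representatives. So for $b\in\mathbb Z^l$ and $b'\in\mathbb Z^{l'}$,
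$$D_bD_{b'}=D_{(b,b')}-uv\,D_{(b,b')+\alpha_l}.\tag{2.2}$$

Third, let $\lambda$ be a partition of $\sum_jb_j$. If $\lambda_1>l$, then $\langle D_b\cdot1,s_\lambda\rangle=0$. Otherwise, regarding the conjugate partition $\lambda'$ as an element of $\mathbb Z^l$,
$$\langle D_b\cdot1,s_\lambda\rangle=\sum_{\sigma\in S_l}\operatorname{sgn}(\sigma)\,\bigl[x^{\sigma(\lambda'+\rho)-\rho-b}\bigr]\,\Omega_l.\tag{2.3}$$

We also use the identity $\varphi_{1,1}(F)\cdot1=\nabla F$, where $\nabla$ is the Bergeron–Garsia operator.

## 3. A computation of leading terms

The *degree* of a polynomial in $u,v$ will mean its total degree. For $k\in\mathbb Z$, put
$$\chi_k=\frac{u^{k+1}-v^{k+1}}{u-v}.$$
Then $\chi_{-1}=0$, and direct expansion gives
$$\chi_j\chi_k-uv\,\chi_{j-1}\chi_{k-1}=\chi_{j+k}\qquad(j,k\in\mathbb Z).\tag{3.1}$$

For $\eta\in\mathbb Z^{l-1}$, put $|\eta|=\sum_j\eta_j$ and $W(\eta)=[y^\eta]\,\Omega_l$. This is a symmetric polynomial in $\mathbb Z[u,v]$, and it vanishes unless $\eta\ge0$. Call $\eta$ *admissible* if either $|\eta|=-1$, or $\eta\ge0$ and its support is an interval, possibly empty.

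**LEMMA 3.1.** — *The degree of $W(\eta)$ is at most $|\eta|$. If $\eta\ge0$, its coefficient of $u^{|\eta|}$ is $1$. If $\eta$ is admissible, its homogeneous part of degree $|\eta|$ is $\chi_{|\eta|}$.*

*Proof*: The monomial $x_i/x_j$ has degree $j-i$ in the $y$'s. So in each factor of $\Omega_l$, the degree in $u,v$ is at most the degree in the $y$'s. Equality holds for $j-i=1$ in the denominator and for $j-i=2$ in the numerator. This proves the bound, and shows that the part of degree $|\eta|$ is
$$[y^\eta]\ \frac{\prod_j(1-uv\,y_jy_{j+1})}{\prod_j(1-uy_j)(1-vy_j)}.$$
Setting $v=0$ gives the second assertion.

The third assertion is clear if $|\eta|=-1$ or $\eta=0$. Otherwise, set the variables outside the support to zero, so that we may assume all $\eta_j\ge1$. Extract the coefficients of $y_1,y_2,\dots$ in turn.

Suppose that, when we reach $y_j$, the factors involving this variable have become
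$$(1-uv\,y_jy_{j+1})\sum_{k\ge0}\chi_{c+k}\,y_j^k,\qquad c=\eta_1+\dots+\eta_{j-1}.$$
This is so for $j=1$. Since $\eta_j\ge1$, the coefficient of $y_j^{\eta_j}$ is $\chi_{c'}-uv\,\chi_{c'-1}y_{j+1}$, where $c'=c+\eta_j$. By (3.1), its product with $\sum_{k\ge0}\chi_ky_{j+1}^k$ is $\sum_{k\ge0}\chi_{c'+k}y_{j+1}^k$. So the same form holds at $y_{j+1}$. At the last variable the numerator factor is absent, and we obtain $\chi_{|\eta|}$. $\square$

## 4. The special case of elementary symmetric functions

Consider a product
$$E=\varphi_{m_1,n_1}(e_{k_1})\cdots\varphi_{m_r,n_r}(e_{k_r})\cdot1,\qquad k_j\ge1.$$
Let $\Gamma$ be the broken line from $(0,N)$ to $(l,0)$ with steps $k_j(m_j,-n_j)$. It is the graph of a strictly decreasing function. Let $Z\subset\{1,\dots,l-1\}$ be the set of abscissas of the $r-1$ points where consecutive steps meet, and let $1_Z$ be its indicator vector. Put
$$h_j=\lfloor\Gamma(j)\rfloor\quad(1\le j<l),\qquad A=A(\Gamma)=\sum_jh_j.$$

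For a partition $\lambda$ of $N$, put
$$\|\lambda\|=\sum_i\binom{\lambda_i}2=\sum_i(i-1)\lambda'_i.$$
If $\lambda_1\le l$, define $\eta(\lambda,Z)\in\mathbb Z^{l-1}$ by
$$\eta(\lambda,Z)_j=h_j-1_Z(j)-\sum_{i>j}\lambda'_i.$$

**PROPOSITION 4.1.** — *The coefficient $\langle E,s_\lambda\rangle$ is a symmetric polynomial in $\mathbb Z[u,v]$, with the following properties.*

(i) *Its degree is at most $A-\|\lambda\|+r-1$, and its degree in $u$ is at most $A-\|\lambda\|$.*

(ii) *If $\lambda_1\le l$ and $\eta(\lambda,Z)$ is admissible, its part of degree $A-\|\lambda\|+r-1$ is*
$$(-uv)^{r-1}\chi_{A-\|\lambda\|-r+1}.$$
*This formula always holds for $\lambda=(1^N)$ and, when $N\ge2$, for $\lambda=(2,1^{N-2})$.*

(iii) *If $\lambda_1\le l$ and $\eta(\lambda,Z)\ge0$, its coefficient of $u^{A-\|\lambda\|}$ is $(1-v)^{r-1}$. This always holds for $\lambda=(1^N)$.*

*Proof*: Let $b$ be the concatenation of the sequences in (2.1), so that $b_1+\dots+b_j=N-h_j$. Iterating (2.2) gives
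$$E=\sum_{S\subset Z}(-uv)^{|S|}D_{b+\sum_{j\in S}\alpha_j}\cdot1.$$
If $\lambda_1>l$, the coefficient of $s_\lambda$ vanishes. Suppose $\lambda_1\le l$ and apply (2.3).

The term indexed by $S$ and $\sigma=1$ is $(-uv)^{|S|}W(\eta(\lambda,S))$, where
$$|\eta(\lambda,S)|=A-\|\lambda\|-|S|.$$
For $\sigma\ne1$, the vector $(\lambda'+\rho)-\sigma(\lambda'+\rho)$ is a non-zero sum of simple roots $\alpha_j$. The corresponding term therefore involves a $W(\eta)$ with strictly smaller $|\eta|$.

Lemma 3.1 now gives (i). Only the term with $S=Z$ and $\sigma=1$ can reach the bound on the total degree, which gives the formula in (ii). Under the hypothesis of (iii), every $\eta(\lambda,S)$ is non-negative, so the coefficient in question is $\sum_S(-v)^{|S|}=(1-v)^{r-1}$.

It remains to treat the two special partitions. For $j\in Z$, the number $\Gamma(j)=h_j$ is a positive integer greater than $\Gamma(j+1)$. Hence
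$$\eta((1^N),Z)=h-1_Z$$
is non-negative and weakly decreasing, and so is admissible.

For $\lambda=(2,1^{N-2})$ and $l\ge2$, we subtract $1$ from the first entry of this vector. If the vector was zero, the result has sum $-1$. Otherwise the result is non-negative and its support is still an interval. Finally, if $l=1$, then $r=1$ and $A=0$, and the formula reads $0=\chi_{-1}$. $\square$

## 5. The general case

**PROPOSITION 5.1.** — *For every tree, $g\ge0$, and $g=0$ if $N=1$. Each coefficient $\langle f,s_\lambda\rangle$ is a symmetric polynomial in $\mathbb Z[u,v]$, with the following properties.*

(i) *Its degree is at most $\delta+\kappa-1-\|\lambda\|$, and its degree in $u$ is at most $\delta-\|\lambda\|$.*

(ii) *For $\lambda=(1^N)$ and, when $N\ge2$, for $\lambda=(2,1^{N-2})$, its part of degree $\delta+\kappa-1-\|\lambda\|$ is*
$$(-uv)^{\kappa-1}\chi_{g-\|\lambda\|}.$$

(iii) *For $\lambda=(1^N)$, its coefficient of $u^{\delta-\|\lambda\|}$ is $(1-v)^{\kappa-1}$.*

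*Proof*: The statement holds for a leaf. We argue by induction, with the notation of Section 1 and $A=A(\Gamma)$. The definitions give
$$g=A-(p-1)+\sum_jg_j.\tag{5.1}$$
The $p-1$ junctions of $\Gamma$ are counted in $A$, so $g\ge0$. If $N=1$, then $p=1$, $N_1=1$ and $A=0$, so $g=0$.

Expand each $f_j$ in Schur functions $s_{\mu^j}$. By the dual Jacobi–Trudi formula, $s_\mu$ is an integral combination of products of at most $\mu_1$ elementary symmetric functions. Since the $\varphi_{m,n}$ are homomorphisms, $f$ is an integral combination of terms
$$\prod_j\langle f_j,s_{\mu^j}\rangle\cdot E.\tag{5.2}$$
Here $E$ is a product as in Section 4, with $r\le\sum_j\mu^j_1$ factors. Its broken line is always the same line $\Gamma$, and only the set $Z$ varies. This proves polynomiality and symmetry.

By induction and Proposition 4.1(i), the coefficient of $s_\lambda$ in (5.2) has degree in $u$ at most
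$$\delta-\|\lambda\|-\sum_j\|\mu^j\|.$$
Only the term in which every $\mu^j$ is a column can reach $\delta-\|\lambda\|$. For $\lambda=(1^N)$, its leading coefficient is
$$(1-v)^{p-1}\prod_j(1-v)^{\kappa_j-1}=(1-v)^{\kappa-1}.$$
This proves the second bound in (i), and (iii).

In the same way, the total degree of the coefficient of $s_\lambda$ in (5.2) is at most
$$\delta+\kappa-1-\|\lambda\|-\Bigl(\sum_j\|\mu^j\|+p-r\Bigr).$$
The expression in parentheses is at least $\sum_j(\|\mu^j\|-\mu^j_1+1)$, and
$$\|\mu\|-\mu_1+1=\binom{\mu_1-1}2+\sum_{i\ge2}\binom{\mu_i}2\ge0.$$
This completes the proof of (i).

The last quantity vanishes only for $\mu=(1^k)$ and $\mu=(2,1^{k-2})$. For these partitions,
$$s_{(1^k)}=e_k,\qquad s_{(2,1^{k-2})}=e_{k-1}e_1-e_k.$$
In the second formula, the summand $-e_k$ has too few factors to reach the bound. So the terms that can reach it are indexed by the subsets $J$ of $\{j:N_j\ge2\}$: one takes $e_{N_j-1}e_1$ for $j\in J$ and $e_{N_j}$ for $j\notin J$. Then $r=p+|J|$.

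Let $\lambda$ be one of the partitions in (ii). By induction and Proposition 4.1(ii), the part of top degree is
$$(-uv)^{\kappa-1}\sum_J(-uv)^{|J|}\,\chi_{A-\|\lambda\|-p+1-|J|}\prod_{j\notin J}\chi_{g_j}\prod_{j\in J}\chi_{g_j-1}.$$
We may sum over all $J\subset\{1,\dots,p\}$, because $\chi_{g_j-1}=0$ when $N_j=1$. Apply (3.1) once for each $j$. By (5.1), the sum equals $\chi_{g-\|\lambda\|}$. $\square$

**PROPOSITION 5.2.** — *Suppose that all labels at the root are $(1,1)$. If $i\le N-3$ or $p=1$, the formulas in Proposition 5.1(ii) and (iii) also hold for $\lambda=(i+1,1^{N-i-1})$.*

*Proof*: The preceding proof used the shape of $\lambda$ only to apply Proposition 4.1(ii) and (iii), so we check their hypotheses. Here $l=N$ and $h_j=N-j$, so
$$\eta(\lambda,Z)_j=\min(N-1-i,\,N-j)-1_Z(j).$$
If $i\le N-3$, then for any $Z$ all entries but the last are positive, and the last is non-negative.

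If $p=1$, the only sets that occur are $Z=\emptyset$ and $Z=\{N-1\}$, and only the first is used for (iii). The vector $\eta(\lambda,Z)$ is then non-negative and weakly decreasing, unless $i=N-1$ and $Z=\{N-1\}$. In that case it is $(0,\dots,0,-1)$, which is admissible. $\square$

## 6. Counting the zeros

Write $|P|$ for the sum of the absolute values of the coefficients of $P$.

**LEMMA 6.1.** — *Let $d\ge e\ge0$, and let $P\in\mathbb R[u,v]$ be symmetric. Suppose that:*

- *$P-(-uv)^e\chi_{d-e}$ has degree less than $d+e$;*
- *$P-u^d(1-v)^e$ has degree less than $d$ in $u$.*

*Let $0<q<(2|P|)^{-2}$. Then $F(t)=(qt)^dP(1/(qt),t)$ is a polynomial of degree $2d$. It has $2(d-e)$ simple zeros on $|t|=q^{-1/2}$, it has $e$ zeros $t_j$ in $|t|<2$, and its other zeros are the $1/(qt_j)$. As $q\to0$, the $t_j$ tend to $1$, and the arguments of the zeros on the circle tend to $\pm\pi j/(d-e+1)$, $1\le j\le d-e$.*

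*Proof*: A monomial $u^\alpha v^\beta$ of $P$ contributes $q^kt^n$ to $F$, where $k=d-\alpha\ge0$ and $n=k+\beta\le2k+e$. The terms with $k=0$ sum to $(1-t)^e$, so $F(0)=1$. The symmetry of $P$ gives
$$F(t)=(qt^2)^dF(1/(qt)).$$
Hence $F$ has degree $2d$.

On $|t|=2$, using $4q<1$ and $2^e\le|P|$, we have
$$|F(t)-(1-t)^e|\le4q\,2^e|P|<1\le|1-t|^e.$$
By Rouché's theorem, $F$ has exactly $e$ zeros in $|t|<2$. They tend to $1$, since $F\to(1-t)^e$ locally uniformly. The functional equation supplies $e$ more zeros in $|t|>1/(2q)$. Note that $2<q^{-1/2}<1/(2q)$.

Now put $\gamma=d-e$ and $t=q^{-1/2}\exp(\sqrt{-1}\,\theta)$. Then $1/(qt)=\bar t$, so $P(\bar t,t)$ is real. Moreover,
$$\left|\,q^{(d+e)/2}P(\bar t,t)-(-1)^e\frac{\sin(\gamma+1)\theta}{\sin\theta}\right|\le\sqrt q\,|P|<\frac12.$$
At the points $\theta_j=(2j+1)\pi/(2\gamma+2)$, $0\le j\le\gamma$, the quotient of sines alternates in sign and has absolute value at least $1$. So $F$ has a zero with argument in each interval $(\theta_{j-1},\theta_j)$. As $q\to0$, this argument tends to $\pi j/(\gamma+1)$, the only zero of the quotient in that interval.

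With their conjugates, these give $2\gamma$ distinct zeros on the circle. Since $2\gamma+2e=2d$, they are simple and there are no further zeros. $\square$

*Proof of Theorem 1.2*: Apply the lemma to $P=\sum_ia^iP^{(i)}$, with $d=\delta$ and $e=\kappa-1$. By Proposition 5.1, $P^{(0)}$ satisfies both hypotheses. The terms with $i\ge1$ have strictly smaller total degree and strictly smaller degree in $u$, so $P$ satisfies them too. If $\kappa=2$, then $t_1$ is the only zero of a real polynomial in the disc $|t|<2$, so it is real. $\square$

*Proof of Theorem 1.4*: For (i), apply Proposition 5.2 and the lemma, with $d=d_i$ and $e=\kappa-1$. The inequality $d\ge e$ follows from (5.1), since $A=\binom N2$ and $p\le N$.

For (ii), we have $f=\nabla(f_1\cdots f_p)$. A modified Macdonald polynomial $\widetilde H_\mu$ of degree $N$ satisfies $\langle\widetilde H_\mu,s_{(N)}\rangle=1$, and $\langle\widetilde H_\mu,e_N\rangle$ is its eigenvalue under $\nabla$. Hence
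$$P^{(N-1)}=\langle f_1\cdots f_p,e_N\rangle=\prod_j\langle f_j,e_{N_j}\rangle.$$
Since $d_{N-1}=\sum_j\delta_j$, the polynomial $L^{(N-1)}$ is the product of the polynomials $L(q,t,0)$ of the trees $\Upsilon_j$. By Theorem 1.2, it has $\sum_j(\kappa_j-1)=\kappa-p$ exceptional pairs.

For (iii), we have $N=4$, $\delta=6$ and
$$f=\nabla(e_2^2)=(D_{(1,1,1,1)}-uv\,D_{(1,2,0,1)})\cdot1.$$
With $s=u+v$, formula (2.3) gives
$$P^{(2)}=\chi_1+\chi_2+\chi_3-uv\,\chi_1^2=(s-uv)(1+s)^2-s^2.$$
Thus $L^{(2)}$ has degree $6$. On the circle, $uv=1/q$ and $s$ is real, with $|s|\le2q^{-1/2}$. For $q<1/4$ we have $s-uv<0$, so $P^{(2)}<0$ there. $\square$

*Remark*: If $b$ has non-negative entries with sum $N\ge1$, then (2.3) and Lemma 3.1 show that $\langle D_b\cdot1,e_N\rangle$ satisfies the hypotheses of Lemma 6.1 with $e=0$. So for small $q$ all its zeros lie on the circle. These polynomials are attached to the monotone knots of [13], which need not be algebraic; compare the extension of the weak Riemann hypothesis discussed in [14].

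## 7. Separation of the branches

Put $\hbar=1-v$. Let $R$ be the localization of $\mathbb Q[u,v]$ at the prime ideal $(\hbar)$, and let $\Lambda_R=R[\mathsf p_1,\mathsf p_2,\dots]$, where the $\mathsf p_k$ are the power sums. Write $\partial_k=\partial/\partial\mathsf p_k$. Let $\mathcal D$ be the set of operators
$$\sum_\mu a_\mu\prod_i(\hbar\,\partial_{\mu_i}),\qquad a_\mu\in\Lambda_R,$$
where $\mu$ runs over all partitions. Such a sum is finite on each element of $\Lambda_R$. By the Leibniz rule, $\mathcal D$ is an $R$-algebra and $[\mathcal D,\mathcal D]\subset\hbar\mathcal D$.

**LEMMA 7.1.** — *We have $\varphi_{m,n}(\Lambda_R)\subset\mathcal D$.*

*Proof*: Put $\vartheta_k=s_{(k)}[X(1-uv)/uv]$. The coefficient of $\mathsf p_k$ in $\vartheta_k$ is $((uv)^{-k}-1)/k$, a unit of $R$. So the $\vartheta_k$ generate the $R$-algebra $\Lambda_R$.

We use the commutator construction of the operators $\varphi_{m,n}$, given in [15]. Up to the unit $\pm(1-uv)/uv$, the operator $\varphi_{m,n}(\vartheta_k)$ is obtained by iterating the bracket $M^{-1}[\ ,\ ]$ on two operators: multiplication by $e_1$, and
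$$D_0F=[z^0]\ F[X+M/z]\sum_{j\ge0}(-z)^je_j.$$
The substitution here adds $(1-u^k)(1-v^k)z^{-k}$ to $\mathsf p_k$. This shift is divisible by $\hbar$, so $D_0\in\mathcal D$ by Taylor's formula. Finally, $M/\hbar$ is a unit, so the bracket preserves $\mathcal D$. $\square$

Introduce commuting variables $\varepsilon_i$, $i\in I$, with $\varepsilon_i^2=0$, and put $\varepsilon_B=\prod_{i\in B}\varepsilon_i$. Let $\mathfrak n$ be the ideal that they generate in $\Lambda_R[\varepsilon]$. All exponentials and logarithms below are finite sums.

**LEMMA 7.2.** — *Let $\Theta\in\mathcal D[\varepsilon]$ have no constant term in $\varepsilon$, and let $S\in\mathfrak n$. Then*
$$\exp(\Theta/\hbar)\cdot\exp(S/\hbar)=\exp(S'/\hbar)\quad\text{for some }S'\in\mathfrak n.$$

*Proof*: Put
$$S(z)=\hbar\log\bigl(\exp(z\Theta/\hbar)\cdot\exp(S/\hbar)\bigr)=\sum_{B\ne\emptyset}S_B(z)\varepsilon_B,$$
with $S_B(z)\in\Lambda[z]$. Then $S(0)=S$ and
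$$\frac{dS(z)}{dz}=\exp(-S(z)/\hbar)\,\Theta\bigl(\exp(S(z)/\hbar)\bigr).$$
The right side is obtained by replacing each $\hbar\partial_k$ in $\Theta$ by $\hbar\partial_k+(\partial_kS(z))$ and applying the result to $1$. This involves no division by $\hbar$.

Since $\Theta$ has no constant term, the coefficient of $\varepsilon_B$ on the right involves only the $S_{B'}(z)$ with $B'\subsetneq B$. Induction on $|B|$ and integration in $z$ give $S_B(z)\in\Lambda_R[z]$. Take $S'=S(1)$. $\square$

For $\emptyset\ne B\subset I$, delete from the tree of $C$ all subtrees having no leaf in $B$. What remains is a tree for the union of the branches in $B$. Denote its data by $f_B,\delta_B,g_B$, and its polynomial $P^{(0)}$ by $P_B$. Put $f_\emptyset=P_\emptyset=1$. For a partition $\pi$ of $B$, the classical formula for the $\delta$-invariant of a union reads
$$\delta_B=c(\pi)+\sum_{B'\in\pi}\delta_{B'}.\tag{7.1}$$

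**PROPOSITION 7.3.** — *There are polynomials $G_B\in1+q\,\mathbb Z[q,t]$ such that*
$$L(q,t,0)=\sum_\pi(qt)^{c(\pi)}\bigl((1-t)(1-qt)\bigr)^{\kappa-|\pi|}\prod_{B\in\pi}G_B(q,t),$$
*where $\pi$ runs over the partitions of $I$. For small $q>0$, the polynomial $G_B$ has degree $2g_B$ in $t$, and all its zeros are simple and lie on $|t|=q^{-1/2}$.*

*Proof*: We first show, by induction on the tree, that
$$\mathcal F:=\sum_{B\subset I}\hbar^{-|B|}\varepsilon_Bf_B=\exp(S/\hbar)\quad\text{for some }S\in\mathfrak n.\tag{7.2}$$
For a leaf $i$, take $S=\varepsilon_ie_1$. For a general tree, the subtrees involve disjoint sets of variables $\varepsilon_i$, so
$$\mathcal F=\varphi_{m_1,n_1}(\mathcal F_1)\cdots\varphi_{m_p,n_p}(\mathcal F_p)\cdot1.$$
By induction, the $j$-th operator is $\exp(\varphi_{m_j,n_j}(S_j)/\hbar)$ with $S_j\in\mathfrak n$. Lemmas 7.1 and 7.2 then give (7.2).

Define symmetric polynomials $K_B\in\mathbb Z[u,v]$ recursively by
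$$P_B=\sum_{\pi\text{ partition of }B}\ \prod_{B'\in\pi}K_{B'}.\tag{7.3}$$
Equivalently,
$$\sum_B\hbar^{-|B|}\varepsilon_BP_B=\exp\Bigl(\sum_{B\ne\emptyset}\hbar^{-|B|}\varepsilon_BK_B\Bigr).$$
The ring homomorphism $\Lambda_R\to R$ that sends every $e_k$ to $1$ sends $f_B$ to $P_B$. Applying it to (7.2) shows that $K_B\in\hbar^{|B|-1}R$. Thus $(1-v)^{|B|-1}$ divides $K_B$ in $\mathbb Z[u,v]$. By symmetry so does $(1-u)^{|B|-1}$, and
$$K_B=(-M)^{|B|-1}J_B$$
for a symmetric polynomial $J_B\in\mathbb Z[u,v]$.

We claim that $K_B$ has degree $\delta_B+|B|-1$ and the same leading homogeneous part as $P_B$. By induction and (7.1), a term of (7.3) with $|\pi|\ge2$ has degree
$$\delta_B-c(\pi)+|B|-|\pi|<\delta_B+|B|-1.$$
The claim therefore follows from Proposition 5.1, which identifies this leading part as $(-uv)^{|B|-1}\chi_{g_B}$. The leading part of $-M$ is $-uv$, so that of $J_B$ is $\chi_{g_B}$.

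Put $G_B=(qt)^{g_B}J_B(1/(qt),t)$. Since $J_B$ has total degree $g_B$ and contains $u^{g_B}$ with coefficient $1$, we have $G_B\in1+q\mathbb Z[q,t]$. Lemma 6.1, with $e=0$, gives the assertion about its zeros.

Finally, take $B=I$ in (7.3), substitute $(u,v)=(1/(qt),t)$, and multiply by $(qt)^\delta$. Under this substitution, $-M=(1-t)(1-qt)/(qt)$. Formula (7.1) gives the stated expansion. $\square$

*Proof of Theorem 1.3*: Put $w=1-t$. By Proposition 7.3,
$$L(q,1-w,0)=\sum_\pi q^{c(\pi)}w^{\kappa-|\pi|}\,U_\pi(q,w),$$
where $U_\pi\in\mathbb Z[q,w]$ and $U_\pi(0,0)=1$.

Give $q$ and $w$ any positive weights. The non-constant terms of $U_\pi$ strictly increase the weight, and the constant terms are all positive, so they cannot cancel. Hence $L(q,1-w,0)$ and $\Pi(q,w)$ have the same part of lowest weight. The two polynomials therefore have the same Newton diagram at the origin, and the same polynomial on each compact edge.

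By the Newton–Puiseux theorem, these data determine the leading terms, with multiplicities, of the roots $w(q)$ that tend to $0$. For $L$, these roots are the $1-t_j$. For $\Pi$, they are all of its $\kappa-1$ roots, since $\Pi(0,w)=w^{\kappa-1}$. None of them is identically zero, since $\Pi(q,0)=q^{\sum_{i<j}r_{ij}}$. $\square$
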